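\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\res}{{\bf k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Incidence of Hilbert function strata]{{\bf Incidence of Hilbert function strata for power series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideals of colength $n$ in $\res[\![x,y]\!]$ are stratified by their Hilbert function. The individual strata have been understood since the work of Brian\c{c}on and Iarrobino, but it has remained open which Hilbert functions can specialize to which.

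We solve this problem in every characteristic: the closure of one stratum meets another if and only if their Hilbert-Samuel functions satisfy the inequality imposed by semicontinuity. The same holds within the class of Gorenstein rings, and the statement is false in three variables. We also give explicit inequalities that decide which strata of the same order lie entirely in the closure of a Gorenstein stratum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\res$ be an algebraically closed field and let $R=\res[\![x,y]\!]$, with maximal ideal $\m$. The punctual Hilbert scheme $\Hilb^n(R)$ is the projective variety of ideals $J\subset R$ of colength $n$. The basic invariant of the local Artin ring $R/J$ is its Hilbert function $h(i)=\dim_\res(\m^i+J)/(\m^{i+1}+J)$, and the ideals with a given Hilbert function form a locally closed stratum $Z_h$. Brian\c{c}on \cite{Bri77} and Iarrobino \cite{Iar77} described these strata in 1977.

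Hilbert-Burch matrices provide coordinates on them. Conca and Valla \cite{CV08} parametrize the lexicographic Gr\"obner cells of the polynomial ring. Homs and Winz \cite{HW21} pass to a local term ordering and parametrize the cell of the lex-segment ideal $\Lex(h)$ inside $Z_h$. The other cells are treated by Oszer \cite{Osz24}. The deformations inside a local cell all preserve the Hilbert function.

Much less is known about deformations that change it. In the terminology of \cite{Eva02}, the \emph{weak incidence} problem asks when $\overline{Z_h}$ meets $Z_{h'}$, and the \emph{strong incidence} problem asks when it contains $Z_{h'}$. Semicontinuity of the length of $R/(J+\m^{s+1})$ gives the necessary condition
\begin{equation}\label{eq:HS}
h(0)+\dots+h(s)\leq h'(0)+\dots+h'(s)\quad\mbox{for all }s\geq 0.
\end{equation}
Brian\c{c}on proved that the stratum of $h=(1,\dots,1)$ is dense. Granger \cite{Gra83} proved that every ideal of order $d+1$ is a limit of ideals of order $d$, and Yam\'eogo \cite{Yam94} studied incidence among the cells of a single stratum. In their account of this work, on which we rely, Basili and Iarrobino call the problem of understanding $\overline{Z_h}\cap Z_{h'}$ ``difficult and quite unsolved'' \cite[Section~2.1]{BI08}. The closure of the Gorenstein locus of a stratum is asked for in \cite[Question~2.19]{IM21}. Degenerations of algebras of length at most six are computed in \cite{KR26}. For the different stratification of points in $\mathbb P^2$ by postulation, see \cite{DV07}.

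Our main result, Theorem~\ref{main}, solves the weak incidence problem:
$$\overline{Z_h}\cap Z_{h'}\neq\emptyset\quad\Longleftrightarrow\quad\eqref{eq:HS}\mbox{ holds}\quad\Longleftrightarrow\quad\Lex(h')\in\overline{Z_h}.$$
If both $h$ and $h'$ are Hilbert functions of Gorenstein rings, then the deformation can be chosen with Gorenstein fibres. In three variables \eqref{eq:HS} is not sufficient, see Example~\ref{ex:three}. As a consequence of the theorem, a general ideal with any prescribed local Hilbert function imposes the expected number of conditions on plane curves of every degree (Corollary~\ref{cor:rank}).

The closure of a stratum need not be a union of strata, so one cannot simply compose deformations between neighbouring Hilbert functions. Instead we blow up the origin and work with schemes supported on the exceptional line. For these we prove in Theorem~\ref{line} a closure statement that can be iterated, starting from the Conca-Valla matrices. Proposition~\ref{lift} carries the resulting deformations back to $R$.

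Finally, Theorem~\ref{strong} solves the strong incidence problem when $h$ is the Hilbert function of a Gorenstein ring and $h'$ has the same order. We do not settle the remaining cases of strong incidence.

\section{Hilbert functions and Gr\"obner cells}\label{S:cells}

In this section we fix notation and recall the results that we use. All parameter spaces carry their reduced structure. A partition $\lambda=(\lambda_1\geq\lambda_2\geq\dots)$ has size $|\lambda|$ and $\ell(\lambda)$ non-zero parts. We write $\mu\unlhd\lambda$ if $|\mu|=|\lambda|$ and $\mu_1+\dots+\mu_i\leq\lambda_1+\dots+\lambda_i$ for all $i$. This implies $\ell(\mu)\geq\ell(\lambda)$.

The \textbf{order} of $J$ is the largest $d$ with $J\subset\m^d$. The Hilbert functions of ideals of order $d$ are the sequences $h=(1,2,\dots,d,h(d),\dots)$ with $d\geq h(d)\geq h(d+1)\geq\dots$ and finite sum. Set $\lambda_i=\#\{j:h(j)\geq i\}$. Then $\lambda=\lambda(h)$ has $d$ distinct parts, and
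$$\Lex(h)=(y^{\lambda_1},xy^{\lambda_2},\dots,x^{d-1}y^{\lambda_d},x^d).$$
The map $h\mapsto\lambda(h)$ is a bijection onto the partitions of $n$ into distinct parts, and \eqref{eq:HS} is equivalent to $\lambda(h')\unlhd\lambda(h)$, see \cite[Section~2.1]{BI08}. We write $Z_\lambda=Z_h$, and $\lambda(J)=\lambda$ for $J\in Z_\lambda$. Each $Z_\lambda$ is irreducible \cite[Theorems~3.13, 3.14]{Iar77}.

\begin{definition}
Let $\eps\geq0$. A partition $\lambda$ is \textbf{$\eps$-strict} if $\lambda_i-\lambda_{i+1}\geq\eps$ for $1\leq i<\ell(\lambda)$. A \textbf{move} adds $1$ to a part $\lambda_i$ and subtracts $1$ from a part $\lambda_j$ with $j>i$.
\end{definition}

\begin{lemma}\label{chain}
Let $\mu\unlhd\lambda$ be $\eps$-strict. Then $\lambda$ is obtained from $\mu$ by a sequence of moves through $\eps$-strict partitions. If $\ell(\lambda)<e=\ell(\mu)$, there is an $\eps$-strict $\kappa$ with $\mu\unlhd\kappa\unlhd\lambda$, $\ell(\kappa)=e-1$ and $\kappa_{e-1}>\eps$.
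\end{lemma}

\begin{proof}
Suppose $\mu\neq\lambda$. Let $i$ be the first index with $\mu_i<\lambda_i$, and let $j>i$ be the first index at which the partial sums agree again. Then $\mu_j>\lambda_j$ and $\mu_{j+1}\leq\lambda_{j+1}$. The move $(i,j)$ gives $\mu^+\unlhd\lambda$. Only two differences can decrease, and they satisfy
$$\mu^+_{i-1}-\mu^+_i\geq\lambda_{i-1}-\lambda_i,\qquad\mu^+_j-\mu^+_{j+1}\geq\lambda_j-\lambda_{j+1}.$$
Since $\mu_{j+1}>0$ implies $\lambda_{j+1}>0$, the sequence $\mu^+$ is an $\eps$-strict partition, and we iterate. For $\kappa$ take the first member of the chain with fewer than $e$ parts. Its predecessor has $e$-th part $1$, so $\kappa_{e-1}\geq\eps+1$.
\end{proof}

Now let $P=\res[u,y]$, with the lexicographic ordering $u>y$. Let $\rho$ be a partition of $m$ with $\ell$ parts. We denote by $W_\rho\subset\Hilb^m(\mathbb A^2)$ the set of ideals that contain a power of $y$ and have leading term ideal $(y^{\rho_1},uy^{\rho_2},\dots,u^\ell)$. The subset of those supported at the origin is $W^0_\rho$.

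\begin{theorem}\label{CV}\cite[Corollary~3.1, Theorem~3.3]{CV08}
The sets $W_\rho$ and $W^0_\rho$ are affine spaces of dimensions $m$ and $m-\ell$, parametrized by canonical Hilbert-Burch matrices. The maximal minors of the matrix of $I\in W_\rho$ form a Gr\"obner basis of $I$.
\end{theorem}

The dimensions are due to Ellingsrud and Str\o mme \cite{ES87}. The canonical matrices are lower triangular, and their minors are, up to sign, of the form $y^{\rho_{i+1}}p_i$ for $0\leq i\leq\ell$, with $p_i$ monic of degree $i$ in $u$. Hence $P/I\simeq\bigoplus_i\res[y]/(y^{\rho_i})$ as a $\res[y]$-module. So $W_\rho$ is exactly the set of ideals $I$ for which $y$ acts nilpotently on $P/I$ with Jordan type $\rho$. We call $\rho$ the \textbf{type} of $I$.

The type is the union of the local types at the points of the support. Applying Theorem~\ref{CV} at each point we get, for $1\leq s\leq\ell(\rho)$,
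\begin{equation}\label{eq:dim}
\dim\{I\in W_\rho: I\mbox{ is supported at exactly $s$ points}\}=m-\ell(\rho)+s.
\end{equation}

\begin{example}\label{ex:two}\emph{Types with two parts.} For $\rho=(a,b)$ the canonical matrix is
$$\left(\begin{array}{cc}y^b&0\\ \alpha-u&y^{a-b}\\ c&\beta-u\end{array}\right),\qquad\alpha,\beta,c\in\res[y],$$
and $I=\big((u-\alpha)(u-\beta)-cy^{a-b},\ y^b(u-\beta),\ y^a\big)$. This ideal depends on $\alpha$ and $c$ only modulo $y^b$. If $a>b$, then $W_\rho^0$ is given by $\alpha(0)=\beta(0)=0$. If $a=b$, then $\beta=0$ and $W_\rho^0$ is given by $\alpha(0)=c(0)=0$.
\end{example}

\section{Collisions along a line}\label{S:line}

Let $L_\nu$ be the closure of $W_\nu$ in $\Hilb^m(\mathbb A^2)$. These are the varieties that Grojnowski and Nakajima attach to a curve in a surface, see \cite[Chapter~9]{Nak99}. By semicontinuity of rank, an ideal in $L_\nu$ has type $\unlhd\,\nu$. For ideals supported at one point the converse holds.

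\begin{theorem}\label{line}
Let $\rho\unlhd\nu$ and $I\in W_\rho^0$. Then:
\begin{enumerate}
\item[(i)] $I\in L_\nu$.
\item[(ii)] $I\in\overline{W^0_\sigma}$ for some $\sigma\unlhd\nu$ with $\ell(\sigma)=\ell(\nu)$.
\end{enumerate}
\end{theorem}

We first treat two parts by an explicit deformation. A dimension count then reduces the theorem to that case.

\begin{lemma}\label{twoparts}
If $p\geq a\geq b\geq1$, $q\geq0$ and $p+q=a+b$, then $W^0_{(a,b)}\subset L_{(p,q)}$.
\end{lemma}

\begin{proof}
We may assume that $I$ is general in $W^0_{(a,b)}$. Set $A=P/I$. It suffices to find a finite free $\res[\![t]\!]$-algebra $\mathcal A$ and $\eta\in\mathcal A$ such that $(\mathcal A,\eta)$ reduces to $(A,y)$ modulo $t$, and $\eta$ is nilpotent of Jordan type $(p,q)$ on the generic fibre. Indeed, $\eta$ and any lift of $u$ generate $\mathcal A$, so they define a $\res[\![t]\!]$-point of $\Hilb^{a+b}(\mathbb A^2)$.

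By Example~\ref{ex:two}, after replacing $u-\beta$ by $u$,
$$A=\res[\![u,y]\!]/(f,\,y^bu,\,y^a),\qquad f=u^2-\alpha u-cy^{a-b},$$
where $\alpha$ and $c$ are general subject to the vanishing conditions stated there.

\emph{Case I: $a-b\leq1$.} The coefficient of $y$ in $f$ is non-zero. Hence $A=\res[u]/(u^{a+b})$ and $y=u^2w(u)$ for a polynomial $w$ with $w(0)\neq0$. Take
$$\mathcal A=\res[\![t]\!][u]/(u^p(u-t)^q),\qquad\eta=u(u-t)w(u).$$

\emph{Case II: $a-b\geq2$.} Now $c$ is a unit, so the generator $y^a$ is redundant. We have $f=(u-\gamma_1)(u-\gamma_2)$, where $\gamma_1,\gamma_2\in y\res[\![y]\!]$ have different linear terms and orders $a-b-1$ and $1$. In the coordinates
$$X=\frac{y(u-\gamma_2)}{\gamma_1-\gamma_2},\qquad Y=\frac{y(\gamma_1-u)}{\gamma_1-\gamma_2}$$
we have $y=X+Y$ and $(f)=(XY)$. The element $y^bu$ restricts to $X^b\gamma_1(X)$ and $Y^b\gamma_2(Y)$ on the two branches. Therefore
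$$A=\res[X,Y]/(XY,\ X^{a-1}+\theta Y^{b+1}),$$
where $\theta\neq0$ is the ratio of the initial coefficients of $\gamma_2$ and $\gamma_1$. In particular $\theta\neq1$ if $a-b=2$.

Choose $\zeta\in\res$ with $\zeta^{p-b-1}=(-1)^{a+b}\theta$, and set $\xi_1=\zeta t^{b+1-q}$ and $\xi_2=t^{p-b-1}$. Both exponents are positive. They agree only if $a-b=2$, and then $\zeta\neq1$. So $\xi_1\neq\xi_2$. The ring
$$B=\res[\![t]\!][X,Y]/(XY-\xi_1\xi_2)\subset\res(\!(t)\!)[X^{\pm1}]$$
is free over $\res[\![t]\!]$ with basis $1$, $X^j$, $Y^j$, $j\geq1$. Substituting $X=\xi_1\xi_2/Y$ gives
$$G:=X^{-b-1}(X-\xi_1)^p(X-\xi_2)^q=\theta\,Y^{1-a}(Y-\xi_2)^p(Y-\xi_1)^q.$$
Read the coefficients of $1$ and $X^j$ from the first expression, and those of $Y^j$ from the second. This shows that $G\in B$ and that $G\equiv X^{a-1}+\theta Y^{b+1}$ modulo $t$.

Thus $\mathcal A=B/(G)$ has special fibre $A$. It is flat because $G$ is a non-zero-divisor modulo $t$. It is finite because the two expressions give monic equations for $X$ and $Y$. Its generic fibre is $\res(\!(t)\!)[X]/((X-\xi_1)^p(X-\xi_2)^q)$, on which
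$$\eta=X+Y-\xi_1-\xi_2=(X-\xi_1)(X-\xi_2)/X$$
has Jordan type $(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
Let $\kappa$ be a partition of $m=|\rho|$ with $\ell$ parts. Let $\widetilde L_\kappa\subset L_\kappa\times\mathbb A^\ell$ be the closure of the set of pairs
$$\Big(\bigcap_{i=1}^\ell(u-\phi_i(y),y^{\kappa_i}),\ (\phi_1(0),\dots,\phi_\ell(0))\Big),$$
where the $\phi_i\in\res[y]$ have distinct constant terms. It is irreducible of dimension $m$. For every $(I',z)\in\widetilde L_\kappa$, the characteristic polynomial of $u$ on $P/I'$ is $\prod_i(T-z_i)^{\kappa_i}$. Hence $\widetilde L_\kappa\to L_\kappa$ is finite. It is dominant by \eqref{eq:dim}, and so it is surjective.

$(i)$ We have $I\in L_\rho$. By Lemma~\ref{chain} with $\eps=0$, it is enough to show that $I\in L_\kappa$ implies $I\in L_\nu$ when $\nu$ is obtained from $\kappa$ by one move $(i,j)$.

Since $I$ is supported at the origin, $(I,0)\in\widetilde L_\kappa$. Let $D$ be a component through this point of the hypersurface $z_i=z_j$ of $\widetilde L_\kappa$. Then $\dim D=m-1$. Let $(I',z)$ be a general point of $D$. The type of $I'$ has at least $\ell$ parts, and its support has at most $\ell-1$ points. By \eqref{eq:dim} both bounds are attained. So $z_i=z_j$ is the only coincidence among the $z_r$, one local type has two parts, and all the others have one.

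The rank of $y^s\prod_{r\neq i,j}(u-z_r)^{\kappa_r}$ is lower semicontinuous on $\widetilde L_\kappa$. Its generic value is $\max(\kappa_i-s,0)+\max(\kappa_j-s,0)$. Its value at $(I',z)$ is the rank of $y^s$ on the local factor of $P/I'$ at $z_i$. Hence this factor has type $\unlhd\,(\kappa_i,\kappa_j)$, and it is the factor with two parts. By Lemma~\ref{twoparts} it deforms to type $(\kappa_i+1,\kappa_j-1)$. Keeping the other factors fixed, we get $I'\in L_\nu$. Thus $D$ maps into $L_\nu$, and $I\in L_\nu$.

$(ii)$ By $(i)$, the point $(I,0)$ lies in the fibre of $\widetilde L_\nu$ over $z=0$. A component of this fibre through $(I,0)$ has dimension at least $m-\ell(\nu)$. Its general point lies in some $W_\sigma^0$ with $\sigma\unlhd\nu$. As $\dim W^0_\sigma=m-\ell(\sigma)$ and $\ell(\sigma)\geq\ell(\nu)$, we conclude that $\ell(\sigma)=\ell(\nu)$.
\end{proof}

\section{From the line to power series}\label{S:lift}

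We now regard $y=0$ as the exceptional line of the blow-up $x=uy$. The first part of this section reads Hilbert functions from types. The second part lifts the deformations of Section~\ref{S:line} to $R$.

\subsection{Ideals and lattices}

Set $O=\res[\![y]\!]$. We identify the ideals of $P$ and of $O[u]$ that contain a power of $y$. Let $f\in R$ have order $e$, and suppose that $x^e$ occurs in its initial form. By Weierstrass preparation, up to a unit,
$$f=y^eF(x/y,y),\qquad F\in O[u]\mbox{ monic of degree }e.$$
Set $\Lambda=O[u]/(F)$. Then $R/(f)=\bigoplus_{i<e}O\,y^iu^i\subset\Lambda$, and the image of $\m^s$ is $y^s\Lambda$ for all $s\geq e-1$.

A \textbf{lattice} is an $O$-submodule $L\subset\Lambda$ of rank $e$. Its \textbf{type} is the Jordan type of $y$ on $\Lambda/L$, padded with zeros to $e$ entries. The sum of the $r$ smallest entries is the least order of an $r\times r$ minor of a basis matrix of $L$. Throughout we write
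$$\delta=(e-1,\dots,1,0).$$

The ideals of finite colength with $f\in J\subset\m^{e-1}$ correspond to the $x$-stable lattices, by the rule $J/(f)=y^{e-1}L$. The Hilbert function of $R/J$ is $j+1$ in degrees $j<e-1$. In degree $e-1+j$ it is the number of entries of $\type(L)$ that exceed $j$. Hence
\begin{equation}\label{eq:lambda}
\lambda(J)=\type(L)+\delta.
\end{equation}

The next lemma refines Max Noether's formula for intersection numbers under a blow-up.

\begin{lemma}\label{principal}
If $G\in\Lambda$ is a non-zero-divisor, then $\type(G\cdot R/(f))=\type(G\Lambda)+\delta$.
\end{lemma}

\begin{proof}
Consider the matrix with columns $G,Gu,\dots,Gu^{e-1}$. Its non-zero $r\times r$ minors in the columns $Gu^{\alpha_1},\dots,Gu^{\alpha_r}$ are, up to sign, the non-zero coordinates of
$$G(u_1)\cdots G(u_r)\det(u_i^{\alpha_j})\in\Lambda^{\otimes r}=O[u_1,\dots,u_r]/(F(u_1),\dots,F(u_r)).$$
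The Vandermonde determinant divides $\det(u_i^{\alpha_j})$. So the least order of an $r\times r$ minor is attained in the first $r$ columns. A basis of $G\cdot R/(f)$ is obtained by multiplying $Gu^i$ by $y^i$. This raises the least order by exactly $\binom r2$.
\end{proof}

Recall that $R/J$ is Gorenstein if and only if $J$ has two generators. In that case we also call $J$ Gorenstein. By \eqref{eq:lambda} and Lemma~\ref{principal}, if $\deg_uG<e$ and $(F,G)$ has finite colength, then
\begin{equation}\label{eq:gor}
\lambda\big((y^eF,\ y^{e-1}G)\big)=\type\big((F,G)\big)+2\delta.
\end{equation}
In suitable coordinates every Gorenstein ideal of order $e$ has this form, so its partition is $2$-strict. Together with the next example, this recovers Macaulay's description of the Gorenstein Hilbert functions.

\begin{example}\label{ex:gor}\emph{Gorenstein ideals with a single tangent.} For each $\rho$ with $e$ parts there is a pair $(F,G)$ as above, of type $\rho$, with $F\equiv u^e$ and $G\equiv0$ modulo $y$. Start from $(1,0)$ for the empty partition. Let $\rho'$ be obtained by subtracting $\rho_e$ from all parts of $\rho$, and let $(F',G')$ be a pair for $\rho'$. Set
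$$F=u^{e-\ell(\rho')}F'+G',\qquad G=y^{\rho_e}F'.$$
Since $(F,F')=(F',G')$, the lattice $F'\Lambda$ has type $\rho'$, so $G\Lambda$ has type $\rho$. By \eqref{eq:gor}, every $2$-strict partition with $e$ parts is $\lambda(J)$ for a Gorenstein ideal $J$ containing an element with initial form $x^e$.
\end{example}

\subsection{Lifting of deformations}

An ideal of order $e$ is \textbf{contracted} if it needs $e+1$ generators. The notion goes back to Zariski \cite[Appendix~5]{ZS60}. Let $J$ have order $e$ and let $f\in J$ be as above. Then $f$ is a minimal generator of $J$, and $\dim_\res L/yL=e$. So $J$ is contracted if and only if $xL\subset yL$, that is, if and only if $J/(f)$ is an ideal of $\Lambda$.

\begin{definition}
An ideal of order $e$ is \textbf{unitangent} if it contains an element whose initial form is the $e$-th power of a linear form. We denote by $\C_1$ the set of unitangent contracted ideals and by $\C_2$ the set of unitangent Gorenstein ideals.
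\end{definition}

Every lex-segment ideal belongs to $\C_1$.

\begin{proposition}\label{lift}
Let $\eps\in\{1,2\}$ and let $J\in\C_\eps$ have order $e$. Then $\rho=\lambda(J)-\eps\delta$ is a partition with $e$ parts, and there is an ideal $I\in W^0_\rho$ with the following properties:
\begin{enumerate}
\item[(i)] If $I\in L_\sigma$, then $J\in\overline{Z_{\sigma+\eps\delta}}$.
\item[(ii)] If $I\in\overline{W^0_\sigma}$ and $\ell(\sigma)=e-1$, then $J\in\overline{Z_{\sigma+\eps\delta}\cap\C_\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a linear change of coordinates we can choose $f\in J$ with $F\equiv u^e$ modulo $y$. Write $J/(f)=y^{e-1}L$. Then $L\subset y\Lambda$. Let $I\subset O[u]$ be the preimage of the ideal $L\Lambda$. We have $I+(y)=(u^e,y)$, so $I\in W_\rho^0$ for some $\rho$ with $e$ parts.

Let $U$ be the union of the $W_\sigma$ with $|\sigma|=|\rho|$ and $\ell(\sigma)\leq e$. It is locally closed, and it contains every $W_\sigma$ whose closure contains $I$. For $I'\in U$, the polynomials of $u$-degree less than $e$ surject onto $O[u]/I'$. In particular $I'$ contains a monic $F'$ of degree $e$.

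\emph{Case I: $\eps=1$.} Here $L=I/(F)$, so $\lambda(J)=\rho+\delta$ by \eqref{eq:lambda}. For $I'\in U$ define the ideal
$$\Phi(I')=\ker\big(\m^{e-1}\to O[u]/I',\quad g\mapsto y^{1-e}g(uy,y)\big).$$
These maps are surjective, so $\Phi:U\to\Hilb^n(R)$ is a morphism. The ideal $\Phi(I')$ contains $y^eF'$ and corresponds to the lattice $I'/(F')$. Hence $\lambda(\Phi(I'))=\type(I')+\delta$ and $\Phi(I)=J$. This proves $(i)$.

If $I'\in W^0_\sigma$ with $\ell(\sigma)=e-1$, then $I'$ contains a monic $F''$ of degree $e-1$ with $F''\equiv u^{e-1}$ modulo $y$. The element $f''=y^{e-1}F''$ of $\Phi(I')$ has initial form $x^{e-1}$. Moreover $\Phi(I')/(f'')=y^{e-1}\cdot I'/(F'')$ is an ideal of $O[u]/(F'')$. So $\Phi(I')\in\C_1$, which proves $(ii)$.

\emph{Case II: $\eps=2$.} Here $J=(y^eF,y^{e-1}G)$ with $\deg_uG<e$, and $I=(F,G)$. So $\lambda(J)=\rho+2\delta$ by \eqref{eq:gor}. Fix $N>n$. By Nakayama's lemma we can delete the terms of $F$ and $G$ divisible by $y^N$ without changing $I$ or $J$.

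Let $E$ be the variety of triples $(I',F',G')$, where $I'\in U$ and $F',G'\in I'$ are polynomials of $y$-degree less than $N$, with $F'$ monic of $u$-degree $e$ and $\deg_uG'<e$. It is a bundle of affine spaces over $U$, so $E\to U$ is open. By Nakayama's lemma again, $(F',G')=I'$ in $O[u]$ if and only if $(F',G',y^N)$ has colength at most $|\rho|$. This defines an open subset $E^\circ$ containing $(I,F,G)$.

On $E^\circ$ the ideals $J'=(y^eF',y^{e-1}G')$ satisfy $\lambda(J')=\type(I')+2\delta$. In particular they have constant colength, and they define a morphism $E^\circ\to\Hilb^n(R)$. If $I$ is in the closure of a subset of $U$, then $(I,F,G)$ is in the closure of its preimage in $E^\circ$. This proves $(i)$.

If $I'\in W^0_\sigma$ with $\ell(\sigma)=e-1$, then $(F',G',y)=(u^{e-1},y)$. Comparing degrees, $G'$ is a non-zero scalar multiple of $u^{e-1}$ modulo $y$. So $y^{e-1}G'$ has initial form proportional to $x^{e-1}$, and $J'\in\C_2$. This proves $(ii)$.
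\end{proof}

\begin{example}\label{ex:six}\emph{A deformation of length six.} For $J=(x^2,y^3)$ we have $\lambda(J)=(4,2)$, and $I=(u^2,y^2)$ has type $(2,2)$. The ideals $(u^2,y(tu+y))$ have type $(3,1)$ for $t\neq0$. They lift to $J_t=(x^2,txy+y^3)$, with $\lambda(J_t)=(5,1)$. So the Hilbert function $(1,2,1,1,1)$ specializes to $(1,2,2,1)$ through Gorenstein rings.
\end{example}

\section{Weak incidence of Hilbert function strata}\label{S:main}

For the ideals of $\C_1$ and $\C_2$, semicontinuity is the only obstruction to changing the Hilbert function.

\begin{theorem}\label{universal}
Let $\eps\in\{1,2\}$, let $J\in\C_\eps$ have colength $n$, and let $\lambda$ be an $\eps$-strict partition of $n$. Then $J\in\overline{Z_\lambda}$ if and only if $\lambda(J)\unlhd\lambda$.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{eq:HS}. We prove the converse by induction on the order $e$ of $J$. Take $\rho$ and $I$ from Proposition~\ref{lift}. Note that $\lambda(J)=\rho+\eps\delta$ is $\eps$-strict.

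Suppose that $\ell(\lambda)=e$, which is automatic if $e=1$. Then $\nu=\lambda-\eps\delta$ is a partition and $\rho\unlhd\nu$. Theorem~\ref{line}(i) gives $I\in L_\nu$, and Proposition~\ref{lift}(i) gives $J\in\overline{Z_\lambda}$.

Suppose that $\ell(\lambda)<e$. Take $\kappa$ from Lemma~\ref{chain}, applied to $\lambda(J)\unlhd\lambda$. Then $\nu=\kappa-\eps\delta$ is a partition with exactly $e-1$ parts, and $\rho\unlhd\nu$. By Theorem~\ref{line}(ii), $I\in\overline{W^0_\sigma}$ for some $\sigma\unlhd\nu$ with $e-1$ parts. By Proposition~\ref{lift}(ii), $J$ is a limit of ideals $J'\in\C_\eps$ with
$$\lambda(J')=\sigma+\eps\delta\unlhd\kappa\unlhd\lambda.$$
These ideals have order $e-1$, so they lie in $\overline{Z_\lambda}$ by induction. Hence so does $J$.
\end{proof}

\begin{theorem}\label{main}
Let $h$ and $h'$ be Hilbert functions of quotients of $R$ of length $n$. The following are equivalent:
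\begin{enumerate}
\item[(i)] $\overline{Z_h}\cap Z_{h'}\neq\emptyset$.
\item[(ii)] $h(0)+\dots+h(s)\leq h'(0)+\dots+h'(s)$ for all $s\geq0$.
\item[(iii)] $\Lex(h')\in\overline{Z_h}$.
\end{enumerate}
If these conditions hold and both $h$ and $h'$ are Hilbert functions of Gorenstein rings, then $\overline{Z_h}\cap Z_{h'}$ contains a Gorenstein ideal.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by semicontinuity. Theorem~\ref{universal} with $\eps=1$ and $J=\Lex(h')$ shows that (ii) implies (iii). For the last statement, apply Theorem~\ref{universal} with $\eps=2$ to the ideal of $Z_{h'}$ given by Example~\ref{ex:gor}.
\end{proof}

In particular, weak incidence is transitive. We can also prescribe the Betti numbers of the general fibre. As in \cite{HW21}, let $V(\Lex(h))$ be the set of ideals with leading term ideal $\Lex(h)$ for the local ordering induced by $x>y$.

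\begin{corollary}\label{cor:betti}
Assume \eqref{eq:HS}, and let $v$ be the minimal number of generators of some ideal in $V(\Lex(h))$. Then $\Lex(h')$ is a limit of ideals with Hilbert function $h$ and exactly $v$ minimal generators.
\end{corollary}

\begin{proof}
Let $\lambda=\lambda(h)$ have $e$ parts and set $\nu=\lambda-\delta$. The proof of Theorem~\ref{universal} exhibits $\Lex(h')$ as a limit of contracted ideals $\Phi(I')$ with $I'\in W_\nu$. The Gr\"obner basis of $I'$ yields elements $y^{\lambda_{i+1}}\cdot y^ip_i(x/y,y)$ of $\Phi(I')$, for $0\leq i\leq e$, with leading terms $x^iy^{\lambda_{i+1}}$. So $\Phi(I')\in V(\Lex(h))$.

By \cite[Theorem~5.7]{HW21}, this cell consists of the ideals of maximal minors of the matrices $H+N$. Here $H$ is the canonical Hilbert-Burch matrix of $\Lex(h)$, whose entries lie in $\m$, and $N$ runs through a vector space of matrices over $\res[y]$. The ideal of $N$ has $e+1-\rk N(0)$ minimal generators. The matrix $N$ of $\Phi(I')$ therefore has $N(0)=0$. If $N_1$ gives $v$ generators, then so does $N+tN_1$ for all $t\neq0$.
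\end{proof}

\begin{corollary}\label{cor:rank}
For every $h$ and a general $J\in Z_h$, the maps $\res[x,y]_{\leq j}\to R/J$ have maximal rank for all $j$.
\end{corollary}

\begin{proof}
Let $h'=(1,2,\dots,s,r)$, with $0\leq r\leq s$, have length $n$. Then \eqref{eq:HS} holds, so $\Lex(h')\in\overline{Z_h}$. The ideal $\Lex(h')$ lies between $\m^{s+1}$ and $\m^s$, so it has the maximal rank property. This property is open.
\end{proof}

\begin{example}\label{ex:three}\emph{Failure in three variables.} In $\res[\![x,y,z]\!]$ consider $h=(1,2,3,4)$ and $h'=(1,3,6)$, which satisfy \eqref{eq:HS}. An ideal with Hilbert function $h$ contains $(x,y,z)^4$ and an element $l-\phi$, where $l\neq0$ is linear and $\phi\in(x,y,z)^2$. Hence it contains $l^2$. Containing a non-zero polynomial of degree at most $2$ is a closed condition. The only ideal with Hilbert function $h'$ is $(x,y,z)^3$, which does not satisfy it. So the two strata are not incident.
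\end{example}

\section{Applications to the closure of Gorenstein strata}\label{S:Gorenstein}

The lattices of Section~\ref{S:lift} also decide which strata of the same order lie entirely in the closure of a Gorenstein stratum.

\begin{theorem}\label{strong}
Let $\lambda$ be a $2$-strict and $\mu$ a $1$-strict partition of $n$, both with $e$ parts. Set $b_i=\#\{j:i\leq j<e,\ \mu_j-\mu_{j+1}=1\}$. Then $Z_\mu\subset\overline{Z_\lambda}$ if and only if
\begin{equation}\label{eq:strong}
\sum_{i\in S}(\lambda_i-\mu_i)\ \leq\ \sum_{i\in S}b_i-\sum_{i>e-|S|}b_i\qquad\mbox{for all }S\subset\{1,\dots,e\}.
\end{equation}
\end{theorem}

We first prove a criterion for individual ideals, Proposition~\ref{pointwise}, and then evaluate it on $Z_\mu$.

Let $f=l_1\cdots l_e$, where $l_i=x-\gamma_i$ and the $\gamma_i\in y\res[y]$ have distinct linear terms. Let $C=C_1\cup\dots\cup C_e\subset\mathbb A^2$ be the curve $f=0$. Restriction to the branches identifies $\Lambda$ with $O^e$. We now allow lattices in $\res(\!(y)\!)^e$, whose types may have negative entries. For $a\in\mathbb Z^e$ write $y^a=(y^{a_1},\dots,y^{a_e})$ and $a_S=\sum_{i\in S}a_i$.

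Let $r_S(L)$ be the least order of a maximal minor in the rows $S$ of a basis matrix of $L$. If $J\ni f$ has colength $n=\sum a_i$ and $L=J/(f)$, then
\begin{equation}\label{eq:poly}
\type(y^{-a}L)\unlhd\delta\quad\Longleftrightarrow\quad a_S\leq r_S(L)-\binom{|S|}2\mbox{ for all }S.
\end{equation}
The bound on the right is the colength of $J+(\prod_{i\in S}l_i)$. Sets of lattices defined by such inequalities appear as fundamental domains of affine Springer fibres in \cite{Che17}.

Let $D_a\subset\Hilb^n(\mathbb A^2)$ be the closure of the set of divisors on the smooth locus of $C$ that have degree $a_i$ on $C_i$. It is irreducible of dimension $n$.

\begin{lemma}\label{divisors}
Let $J\ni f$ and $L=J/(f)$. If all $a_i\geq e$ and $\type(y^{-a}L)\unlhd\delta$, then $J\in D_a$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=1$ being clear. Let $f'$, $a'$, $\Lambda'$, $\delta'$ be the data of $C_2\cup\dots\cup C_e$. There are two steps.

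$(i)$ \emph{There is an ideal $J'\in D_{a'}$ with $l_1J'\subset J\subset J'$.} For a lattice $M$ of type $\nu$ set
\begin{align*}
p_i(M)&=\dim_\res(M+y^i\Lambda)/y^i\Lambda=\textstyle\sum_j\max(i-\nu_j,0),\\
q_i(M)&=\dim_\res y^i\Lambda/(M\cap y^i\Lambda)=\textstyle\sum_j\max(\nu_j-i,0),
\end{align*}
and likewise for $\Lambda'$. Take $M=y^{-a}L\subset\Lambda$. Let $M_-$ be its projection to $\Lambda'$, and let $M_+=l_1^{-1}(M\cap(0\oplus\Lambda'))$. Both are $x$-stable, and $M_-\subset M_+\subset y^{-1}\Lambda'$. Since $l_1\Lambda'=y\Lambda'$, the hypothesis gives, for $0\leq i\leq e-1$,
$$p_i(M_-)\leq p_i(M)\leq\binom{i+1}2,\qquad q_i(M_+)\leq q_{i+1}(M)\leq\binom{e-1-i}2.$$
The two binomials are the values of $p_i$ and $q_i$ for the type $\delta'$. The cases $i=0$ and $i=e-1$ show that $|\type(M_+)|\leq|\delta'|\leq|\type(M_-)|$.

The lattices $M_j=M_-+(M_+\cap y^j\Lambda')$ decrease from $M_+$ to $M_-$, and $\m M_j\subset M_{j+1}$. So for some $j$ there is an $x$-stable lattice $M_{j+1}\subset M'\subset M_j$ whose type has size $|\delta'|$. We have $p_i(M')=p_i(M_-)$ for $i\leq j$, and $q_i(M')=q_i(M_+)$ for $i>j$. For a type of size $|\delta'|$ the bounds on $p_i$ and $q_i$ are equivalent, since $q_i-p_i$ depends only on $i$ and the size. Hence both hold for $M'$ and all $0\leq i\leq e-1$, that is, $\type(M')\unlhd\delta'$.

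As $y^{a'}M'\subset y^{e-1}\Lambda'$, we can write $y^{a'}M'=J'/(f')$. Then $l_1J'\subset J\subset J'$, and $J'\in D_{a'}$ by induction.

$(ii)$ \emph{Let $Q$ be the variety of pairs of ideals $(I,I')$ of $\res[x,y]$ with $I'\in D_{a'}$, $l_1I'\subset I\subset I'$ and $\dim_\res I'/I=a_1$. Then $I\in D_a$ for all such pairs.} Locally on $D_{a'}$, the Hilbert-Burch resolution presents $I'/l_1I'$ as the cokernel of a map of vector bundles of ranks $r$ and $r+1$ on the smooth curve $C_1$. The quotients of length $a_1$ of the second bundle form a smooth family of relative dimension $a_1(r+1)$, and $Q$ is locally cut out in it by $a_1r$ equations. So every component of $Q$ has dimension at least $\dim D_{a'}+a_1=n$.

We claim that the pairs $l_1I'\subset I\subset I'$ with $I$ of colength $m\geq1$, supported at a given point, form a set of dimension at most $m-1$. If the point is not on $C_1$, then $I=I'$ and Theorem~\ref{CV} applies. Otherwise take coordinates $(l_1,y-y_0)$ centred at the point. They act on $\res[x,y]/I\simeq\res^m$ by commuting nilpotent matrices $X$ and $Y$, and $T=I'/I$ is a $Y$-stable subspace of $\ker X$.

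There are finitely many $\mathrm{GL}_m$-orbits of pairs $(X,T)$, because the centralizer of $X$ acts on $\ker X$ as the full stabilizer of a flag. The matrix $Y$ lies in the algebra of endomorphisms that commute with $X$ and preserve $T$. The units of this algebra form the stabilizer of $(X,T)$, and its nilpotent elements form a proper closed subset. So the triples $(X,T,Y)$ have dimension at most $m^2-1$. Adding the cyclic vector $1$ and dividing by the free action of $\mathrm{GL}_m$ proves the claim.

For $(I,I')\in Q$ we have $f\in I$. The part of the pair supported on the smooth locus of $C$ moves in a family whose dimension is at most the length of that part. By the claim, the pairs whose support meets one of the finitely many singular points have dimension less than $n$. So at a general point of any component of $Q$, the ideal $I$ defines a divisor on the smooth locus of $C$. Its degrees are $a$, since $I'\in D_{a'}$ and $I'/I$ is supported on $C_1$.
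\end{proof}

\begin{proposition}\label{pointwise}
Let $\lambda$ be a $2$-strict partition of $n$ with $e$ parts. Let $J\subset\m^e$ have colength $n$ and contain $f$, and set $L=J/(f)$. Then $J\in\overline{Z_\lambda}$ if and only if $\type(y^{-a}L)\unlhd\delta$ for some permutation $a$ of $(\lambda_i+2i-e-1)_{i=1}^e$.
\end{proposition}

\begin{proof}
The sequence $(\lambda_i+2i-e-1)_i$ is non-increasing, with entries at least $e$. By \eqref{eq:gor}, an ideal $(f,g)\subset\m^e$ lies in $Z_\lambda$ if and only if the orders of $g$ on the branches of $f$ are a permutation of this sequence.

Let $J\in\overline{Z_\lambda}$. The Gorenstein ideals form a dense open subset of $Z_\lambda$. So there is a flat family $\mathcal J\subset\m^eR[\![t]\!]$ with special fibre $J$ and with Gorenstein generic fibre in $Z_\lambda$. Lift $f$ to $f_t\in\mathcal J$. By Weierstrass preparation and Hensel's lemma, $f_t$ is a unit times a product of lifts $l_{i,t}=x-\gamma_i(t,y)$ of the $l_i$, with $y\mid\gamma_i(t,y)$. The generic fibre has the form $(f_t,g)$. Let $a_i$ be the order of $g$ on $l_{i,t}=0$. The generic fibre of $\mathcal J+(\prod_{i\in S}l_{i,t})$ has colength $a_S$, so semicontinuity gives the inequalities in \eqref{eq:poly}.

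Conversely, suppose that $\type(y^{-a}L)\unlhd\delta$. By Lemma~\ref{divisors}, $J$ is the flat limit of a divisor of degrees $a$ on the smooth locus of $C$ over $\res(\!(t)\!)$. On $C_i$ this divisor is defined by a monic $\phi_i\in\res[\![t]\!][y]$ with $\phi_i\equiv y^{a_i}$ modulo $t$ and $\phi_i(0)\neq0$. Set $\phi=(\phi_1,\dots,\phi_e)$ and $B=(R/(f))[\![t]\!]$. The ideal of the family is $\mathcal L=B\cap\phi\Lambda[\![t]\!]$. Consider
$$\mathcal L'=y^a\phi^{-1}\mathcal L,\qquad y^{e-1}y^a\Lambda[\![t]\!]\subset\mathcal L'\subset y^a\Lambda[\![t]\!]\subset B.$$
This ideal defines a family supported at the origin. The family is flat, because $y^a\Lambda[\![t]\!]/\mathcal L'\simeq\phi\Lambda[\![t]\!]/\mathcal L$ embeds in $\Lambda[\![t]\!]/B$, which has no $t$-torsion. Its special fibre is $J$, because $\phi\equiv y^a$ modulo $t$. Over $\res(\!(t)\!)$ the ideal $\mathcal L$ is trivial at the origin, so there $\mathcal L'$ is generated by $y^a\phi^{-1}$. This element has orders $a$, so the generic fibre lies in $Z_\lambda$.
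\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
By \eqref{eq:lambda}, an ideal $f\in J\subset\m^e$ lies in $Z_\mu$ if and only if $L=J/(f)$ has type $\nu=(\mu_i+i-1)_i$. Set
$$\omega_i=e-i-b_i,\qquad c=\nu-\omega,\qquad a_i=\lambda_i+2i-e-1.$$
Then $\omega_e=0$ and $\omega_i-\omega_{i+1}=\min(\nu_i-\nu_{i+1},1)$, and $c$ is non-increasing. Let $\Omega_r$ be the sum of the $r$ smallest entries of $\omega$. Since $a_i-c_i=\lambda_i-\mu_i-b_i$, condition \eqref{eq:strong} reads
\begin{equation}\label{eq:ac}
a_S\leq c_S+\Omega_{|S|}-\binom{|S|}2\quad\mbox{for all }S.
\end{equation}

Suppose that $Z_\mu\subset\overline{Z_\lambda}$. The lattice $L=y^c\bigoplus_iO\,y^{\omega_i}u^{e-i}\subset y^e\Lambda$ is $x$-stable. The relevant Vandermonde determinants are units, so $r_S(L)=c_S+\Omega_{|S|}$. In particular $L$ has type $\nu$. By Proposition~\ref{pointwise}, \eqref{eq:ac} holds for some permutation $\tilde a$ of $a$. Suppose $i<j$ and $\tilde a_i<\tilde a_j$. As $c_i\geq c_j$, exchanging $\tilde a_i$ and $\tilde a_j$ replaces two entries of $\tilde a-c$ by two intermediate values with the same sum. This does not increase the largest sum of $r$ entries of $\tilde a-c$, for any $r$. Hence \eqref{eq:ac} holds for $a$.

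Conversely, assume \eqref{eq:ac}. The ideals of $Z_\mu$ that contain an element of order $e$ with $e$ distinct tangents, all different from $y=0$, form an open set. It is non-empty by the construction above, so it is dense. Let $J$ be such an ideal. It contains an $f$ of the form fixed in this section. We claim that, for $L=J/(f)$ and a suitable numbering of the branches, $y^{-c}L$ has type $\omega$. Then $r_S(L)\geq c_S+\Omega_{|S|}$, and $J\in\overline{Z_\lambda}$ by \eqref{eq:poly} and Proposition~\ref{pointwise}.

To prove the claim, choose a basis $w_1,\dots,w_e$ of $\Lambda$ such that the $y^{\nu_i}w_i$ form a basis of $L$. Call $r$ a gap if $\nu_r-\nu_{r+1}\geq2$. For a gap $r$, the inclusion $yuL\subset L$ shows that the span of $w_{r+1},\dots,w_e$ modulo $y$ is $u$-stable. It is a coordinate subspace, because $u$ has distinct eigenvalues modulo $y$. Number the branches so that, for every gap $r$, it is the subspace of the last $e-r$ coordinates.

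Let $r$ be the smallest gap, and let $\Delta$ divide the first $r$ coordinates by $y$. The vectors $y\Delta w_i$ for $i\leq r$ and $\Delta w_i$ for $i>r$ lie in $\Lambda$. They have unit determinant, so they form a basis. Hence $\Delta L$ is an $x$-stable lattice whose type is $\nu$ with the first $r$ entries lowered by one. The operator $\Delta$ does not change the last $e-r$ coordinates, so the coordinate subspaces of the remaining gaps are unchanged. We repeat until no gap is left, and then divide by $y^{\nu_e}$. The result is $y^{-c}L$, and it has type $\omega$.
\end{proof}

\begin{example}\emph{Weak versus strong incidence.} Take $\mu=(5,4,3)$, so that $h'=(1,2,3,3,3)$ and $b=(2,1,0)$. The Gorenstein strata of order $3$ and length $12$ are given by $\lambda=(6,4,2)$, $(7,4,1)$ and $(8,3,1)$. By Theorem~\ref{main}, all three closures meet $Z_\mu$. By Theorem~\ref{strong}, the first two contain $Z_\mu$. The third does not, since \eqref{eq:strong} fails for $S=\{1\}$.
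\end{example}

\begin{thebibliography}{99}

\bibitem{BI08} R. Basili and A. Iarrobino, \emph{Pairs of commuting nilpotent matrices, and Hilbert function}, J. Algebra 320 (2008), 1235--1254.

\bibitem{Bri77} J. Brian\c{c}on, \emph{Description de $\Hilb^n\mathbb C\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem{Che17} Z. Chen, \emph{On the fundamental domain of affine Springer fibers}, Math. Z. 286 (2017).

\bibitem{CV08} A. Conca and G. Valla, \emph{Canonical Hilbert-Burch matrices for ideals of $k[x,y]$}, Michigan Math. J. 57 (2008), 157--172.

\bibitem{DV07} K. De Naeghel and M. Van den Bergh, \emph{On incidence between strata of the Hilbert scheme of points on $\mathbb P^2$}, arXiv:math/0503731.

\bibitem{ES87} G. Ellingsrud and S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987), 343--352.

\bibitem{Eva02} L. Evain, \emph{Incidence relations among the Schubert cells of equivariant Hilbert schemes}, arXiv:math/0005233.

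\bibitem{Gra83} M. Granger, \emph{G\'eom\'etrie des sch\'emas de Hilbert ponctuels}, M\'em. Soc. Math. France 8 (1983).

\bibitem{HW21} R. Homs and A.-L. Winz, \emph{Canonical Hilbert-Burch matrices for power series}, J. Algebra 583 (2021), 1--24.

\bibitem{Iar77} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 10 (1977), no. 188.

\bibitem{IM21} A. Iarrobino and P. Macias Marques, \emph{Symmetric decomposition of the associated graded algebra of an Artinian Gorenstein algebra}, arXiv:1812.03586.

\bibitem{KR26} J. Koncki and R. Rim\'anyi, \emph{Degenerations of multisingularities and Artin algebras}, arXiv:2607.16022.

\bibitem{Nak99} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem{Osz24} P. Oszer, \emph{Hilbert-Burch matrices and explicit torus-stable families of finite subschemes of $\mathbb A^2$}, arXiv:2407.07993.

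\bibitem{Yam94} J. Yam\'eogo, \emph{D\'ecomposition cellulaire de vari\'et\'es param\'etrant des id\'eaux homog\`enes de $\mathbb C[\![x,y]\!]$. Incidence des cellules I}, Compositio Math. 90 (1994), 81--98.

\bibitem{ZS60} O. Zariski and P. Samuel, \emph{Commutative algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
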